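\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gcr}{gcr}
\DeclareMathOperator{\mcr}{mcr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Real matrix completion at nearly the generic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

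\begin{document}

\begin{abstract}
The real typical ranks of a pattern of specified entries of a symmetric matrix can be as large as twice its complex generic completion rank $r$. We show that this gap is fragile, and that it has a combinatorial cause. From every $n\times n$ pattern one can erase $O_\eps(n\log^2 r)$ entries so that all real data on the remaining entries have a real completion of rank at most $(1+\eps)r$. If each row has at most $\Delta$ specified entries, then rank $r+\eps\Delta$ is reached after erasing a bounded number of entries per row. It is reached with no erasures unless the pattern contains a fully specified square submatrix whose size is a power of $\Delta$. In particular, all typical ranks are asymptotic to the generic completion rank for regular patterns of large degree without such submatrices, and for random patterns.
\end{abstract}

\maketitle

\section{Introduction}

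How much rank does it cost to complete a partial symmetric matrix with real numbers instead of complex ones? Consider
\[
M=\begin{pmatrix}A&*\\ *&B\end{pmatrix},
\]
where $A$ and $B$ are given invertible real symmetric $m\times m$ matrices. Over $\cc$ there is a completion of rank $m$. Over $\rr$, if $A$ is positive definite and $B$ is negative definite, then every completion has rank $2m$. Bernstein, Blekherman and Lee showed that each of $m,m+1,\dots,2m$ is the least real rank on an open set of pairs $(A,B)$ \cite[Corollary 2.8]{BBL}.

Now erase the diagonal entries of $A$ and $B$. Refilling them with a large number turns the blocks into positive definite matrices $XX^T$ and $YY^T$, with $X$ and $Y$ square. Placing $XY^T$ in the corner gives a real completion of rank $m$. So the gap in this example has two features: it depends on one entry in each row, and it occurs in a pattern with large fully specified blocks. We will show that both features reflect general theorems.

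For any pattern of specified entries, almost all complex data have the same least completion rank, the \emph{generic completion rank}. A number that is the least real completion rank on a nonempty open set of real data is a \emph{typical rank}. The typical ranks form an interval that starts at the generic completion rank \cite{BBS,BBO}. By a theorem of Blekherman and Teitler, no real data require more than twice the generic completion rank \cite{BT}, and the example shows that this factor is attained.

Finer information is known for special patterns. The paper \cite{BBL} characterizes the $n\times n$ patterns with $n$ as a typical rank, and treats disjoint cliques and several families of generic completion rank at most two. Typical ranks of rectangular patterns are studied in \cite{BBS,DK}. For three-way tensors, Buczy\'nski and Micha{\l}ek recently studied the asymptotics of the maximal rank \cite{BM}. Our aim is to understand, for general patterns, when the typical ranks stay close to the generic one.

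\subsection{Main results in detail}
We encode a pattern as a \emph{semisimple graph} $G=([n],E)$, that is, a graph that may have loops but has no parallel edges. The entry in position $(i,j)$ is specified when $ij\in E$, and a real \emph{$G$-partial matrix} is an element of $\rr^E$. We write $N(j)=\{i:ij\in E\}$, so that a loop puts $j$ in $N(j)$. The degree $|N(j)|$ counts the specified entries in row $j$, and $\Delta(G)$ is the maximum degree. Logarithms are natural.

Let $\gcr(G)$ be the generic completion rank. The \emph{maximum completion rank} $\mcr(G)$ is the least $k$ such that \emph{every} real $G$-partial matrix has a real symmetric completion of rank at most $k$. All typical ranks lie between $\gcr(G)$ and $\mcr(G)$, and
\begin{equation}\label{eq:basic}
|E|/n\le \gcr(G)\le\Delta(G),\qquad \mcr(G)\le 2\gcr(G).
\end{equation}
Our upper bounds are for $\mcr$, so they cover nongeneric data as well.

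The first theorem has no hypothesis on the shape of the pattern. A pattern of generic completion rank $r$ can have on the order of $nr$ specified entries, and only $O_\eps(n\log^2r)$ of them stand in the way of real completions of rank $(1+\eps)r$. Their positions do not depend on the data.

\begin{thm*}[Theorem \ref{thm:all}]
There is an absolute constant $C$ with the following property. Let $0<\eps\le1$, and let $G=([n],E)$ have $r=\gcr(G)\ge2$. Then there is a set $F\subseteq E$ with $|F|\le C\eps^{-5}n\log^2r$ such that every real $(G-F)$-partial matrix has a positive semidefinite completion of rank at most $(1+\eps)r$.
\end{thm*}

For fixed $\eps<1$, the size of $F$ is optimal up to the factor $\log^2r$ (Example \ref{ex:sharp}). That factor disappears when the loss in rank is measured against the maximum degree. By \eqref{eq:basic}, $\Delta(G)=O(\gcr(G))$ whenever the maximum degree is comparable to the average degree. This includes all regular patterns and all patterns of positive density.

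\begin{thm*}[Theorem \ref{thm:rows}]
For every $\eps>0$ there is a $D$ such that every semisimple graph $G$ has a set of edges $F$, with at most $D$ at each vertex, for which
\[
\mcr(G-F)\le\gcr(G)+\eps\Delta(G).
\]
\end{thm*}

Our main theorem erases nothing. Let $s(G)$ be the largest $s$ for which some $s\times s$ submatrix, not necessarily principal, is fully specified.

\begin{thm*}[Theorem \ref{thm:main}]
For every $\eps>0$ there is a $C$ such that every semisimple graph $G$ satisfies
\[
\mcr(G)\le \gcr(G)+\eps\Delta(G)+(s(G)+1)^C.
\]
\end{thm*}

Thus a pattern whose typical ranks spread over an interval of length proportional to $\Delta$ must contain a fully specified square submatrix of size $\Delta^{\Omega(1)}$. The lower bound on the maximum typical rank in \cite[Corollary 2.3]{BBL} comes from a pair of looped cliques, and the theorem says that some large fully specified block is unavoidable. For most patterns it replaces the factor $2$ by $1+o(1)$.

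\begin{cor*}[Corollary \ref{cor:families}]
The maximum completion rank and all typical ranks of $G$ are $(1+o(1))\gcr(G)$ in each of the following cases.
\begin{enumerate}
\item The maximum degree $\Delta$ tends to infinity, it is at most a constant times the average degree, and $s(G)=\Delta^{o(1)}$.
\item With high probability, when $G$ is the random graph $G(n,p)$ with any set of loops added and $np/\log n\to\infty$.
\end{enumerate}
\end{cor*}

The first case contains all regular graphs of growing degree that exclude a fixed complete bipartite subgraph. Rectangular matrix completion is the case of bipartite $G$, so all of these results apply to it too.

The proofs look for a regular point of $X\mapsto XX^T|_E$ at which this map vanishes. Transversality of this kind is familiar as the Strong Arnold Property \cite{CdV}, and Wang used regular zeros to solve real pole placement problems \cite{Wang}. Special configurations $X$ built from vertex partitions have been used to bound generic ranks \cite{GS,KLM}. Our main tool, Proposition \ref{prop:sparse}, says that for every pattern a random matrix with few nonzero entries per row is nearly as effective as a generic one. For such a matrix, $XX^T$ vanishes on almost all of $E$.

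\section{Arbitrary patterns}

The goal of this section is the following theorem.

\begin{thm}\label{thm:all}
There is an absolute constant $C$ with the following property. Let $0<\eps\le1$, and let $G=([n],E)$ have $r=\gcr(G)\ge2$. Then there is a set $F\subseteq E$ with $|F|\le C\eps^{-5}n\log^2r$ such that every real $(G-F)$-partial matrix has a positive semidefinite completion of rank at most $(1+\eps)r$.
\end{thm}

\subsection{Stresses}
We call a real matrix \emph{generic} if its entries, apart from those required to be zero, are algebraically independent over the field generated by the finitely many real numbers already chosen.

\begin{defn}
Let $X\in\rr^{n\times k}$. A \emph{stress} of $(G,X)$ is a real symmetric $n\times n$ matrix $\Omega$ such that $\Omega_{ij}=0$ for $ij\notin E$ and $\Omega X=0$. The space of stresses is $\cS(G,X)$.
\end{defn}

The symmetric matrices supported on $E$ are the linear functionals on $\rr^E$, through the trace pairing. Since
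\[
\tr\big(\Omega(XZ^T+ZX^T)\big)=2\tr(Z^T\Omega X),
\]
the stresses are the functionals that annihilate the image of the differential of $X\mapsto XX^T|_E$. The complex symmetric matrices of rank at most $k$ are the matrices $XX^T$ with $X\in\cc^{n\times k}$. This gives the standard criterion
\begin{equation}\label{eq:criterion}
\gcr(G)\le k\quad\Longleftrightarrow\quad \cS(G,X)=0\text{ for generic }X\in\rr^{n\times k}.
\end{equation}
In particular, $\gcr$ does not increase on passing to a subgraph. The bounds on $\gcr(G)$ in \eqref{eq:basic} also follow: $\Omega X=0$ consists of $nk$ equations, and each row of a stress is a linear dependence among at most $\Delta(G)$ rows of $X$.

\begin{lem}\label{lem:zero}
Let $X\in\rr^{n\times k}$ and $W\in\rr^{n\times t}$. Suppose that $XX^T$ vanishes on $E$ and that $\cS(G,[X\ W])=0$. Then every real $G$-partial matrix has a completion
\[
YY^T+WZ^T+ZW^T\qquad\text{with }Y\in\rr^{n\times k},\ Z\in\rr^{n\times t}.
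\]
In particular, $\mcr(G)\le k+2t$.
\end{lem}

\begin{proof}
The map $(Y,Z)\mapsto(YY^T+WZ^T+ZW^T)|_E$ sends $(X,0)$ to $0$. A functional $\Omega$ annihilating the image of its differential at that point satisfies $\Omega X=0$ and $\Omega W=0$, so it is zero. Hence the image of the map contains a neighborhood of $0$. Replacing $(Y,Z)$ by $(\lambda Y,\lambda^2Z)$ multiplies the value by $\lambda^2$, so the image is all of $\rr^E$.
\end{proof}

The case $k=0$ is the bound $\mcr(G)\le2\gcr(G)$.

\subsection{Replacing generic columns by sparse ones}
Let $\cL$ be a linear space of real $n\times n$ matrices. For $I\subseteq[n]$, define
\[
\rho(I)=\dim\cL x,\qquad\text{where $x\in\rr^n$ is generic with support $I$.}
\]
This is the number of conditions that $\Omega x=0$ imposes on $\Omega\in\cL$. No vector supported in $I$ imposes more. The next lemma is a classical observation about spaces of matrices, going back to Flanders \cite{Fla}. We write $e_j$ for the standard basis vectors.

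\begin{lem}\label{lem:perturb}
Let $x$ be generic with support $I$, and let $\cK=\{\Omega\in\cL:\Omega x=0\}$. Let $u_j$ be the rank of the map $\cK\to\rr^n/\cL x$ given by $\Omega\mapsto\Omega e_j$. Then
\[
\rho(I\cup\{j\})\ge\rho(I)+u_j.
\]
In particular $u_j=0$ for $j\in I$. If $I=[n]$, then all columns of all matrices in $\cK$ lie in $\cL x$.
\end{lem}

\begin{proof}
In bases adapted to $\cK$ and $\cL x$, the map $\Omega\mapsto\Omega(x+\tau e_j)$ has the matrix
\[
\begin{pmatrix}P+\tau Q_{11}&\tau Q_{12}\\ \tau Q_{21}&\tau Q_{22}\end{pmatrix},
\]
where $P$ is invertible of size $\rho(I)$ and $Q_{22}$ has rank $u_j$. The Schur complement of the upper left block is $\tau(Q_{22}+O(\tau))$. It has rank at least $u_j$ for small $\tau\ne0$.
\end{proof}

We now compare one sparse column with $h$ generic columns. For $0<p<1$ and an integer $h\ge1$, put
\[
\kappa=\frac{1-(1-p)^{h+1}}{h+1}.
\]

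\begin{lem}\label{lem:column}
Let $\gamma$ be the codimension in $\cL$ of $\{\Omega\in\cL:\Omega W=0\}$, where $W\in\rr^{n\times h}$ is generic. If $I$ contains each element of $[n]$ independently with probability $p$, then $\EE\,\rho(I)\ge\kappa\gamma$.
\end{lem}

\begin{proof}
First fix $I$, and use the notation of Lemma \ref{lem:perturb}. Let $\cK'$ consist of the matrices in $\cK$ whose columns all lie in $\cL x$. Its codimension in $\cL$ is at most $\rho(I)+\sum_ju_j$. For $\Omega\in\cK'$, each column of $\Omega W$ lies in $\cL x$, so $\Omega W=0$ imposes at most $h\rho(I)$ conditions on $\cK'$. Therefore
\[
\gamma\le(h+1)\rho(I)+\sum_ju_j\le(h+1)\rho(I)+\sum_{j\notin I}\big(\rho(I\cup\{j\})-\rho(I)\big).
\]
Let $f(p)=\EE\,\rho(I)$. This is a polynomial in $p$, with
\[
f'(p)=\sum_j\EE\big[\rho(I\cup\{j\})-\rho(I\setminus\{j\})\big].
\]
The $j$th difference is independent of the event $j\notin I$. Taking expectations above thus gives
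\[
\gamma\le(h+1)f(p)+(1-p)f'(p).
\]
This says that $\big(\gamma-(h+1)f(p)\big)(1-p)^{-h-1}$ is nonincreasing in $p$. Its value at $0$ is $\gamma$, so $f(p)\ge\kappa\gamma$.
\end{proof}

For $\Sigma\subseteq[n]\times[k]$, let $\sigma(G,\Sigma)=\dim\cS(G,X)$, where $X$ is a generic $n\times k$ matrix with support $\Sigma$.

\begin{prop}\label{prop:sparse}
Let $0<\eps\le1$, and let $r\ge\gcr(G)$ and $h$ be integers with $20/\eps\le h\le r$. Put
\[
k=\lfloor(1+\eps)r\rfloor,\qquad p=\frac{\log(20/\eps)}{h}.
\]
If $\Sigma$ contains each element of $[n]\times[k]$ independently with probability $p$, then
\[
\EE\,\sigma(G,\Sigma)\le|E|\exp\Big(-\frac{\eps^2r}{18h}\Big).
\]
\end{prop}

\begin{proof}
Let $X$ be generic with support $\Sigma$, let $X_u$ consist of its first $u$ columns, and let $W_t\in\rr^{n\times t}$ be generic. Define
\[
a_u(t)=\EE\dim\cS(G,[X_u\ W_t]).
\]
Condition on the supports of the first $u$ columns, and apply Lemma \ref{lem:column} to $\cL=\cS(G,[X_u\ W_t])$ and the support of column $u+1$. After averaging we obtain
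\[
a_{u+1}(t)\le(1-\kappa)\,a_u(t)+\kappa\,a_u(t+h).
\]
Iterating gives $a_k(0)\le\EE\,a_0(hB)$, where $B$ is binomial with parameters $k$ and $\kappa$. We always have $a_0(t)\le|E|$, and $a_0(t)=0$ for $t\ge r$ by \eqref{eq:criterion}. Hence
\[
\EE\,\sigma(G,\Sigma)\le|E|\cdot\PP(hB<r).
\]
Our choice of parameters gives $h\kappa\ge(1-\eps/20)^2\ge1-\eps/10$ and $k\ge(1+19\eps/20)r$. So $\mu=\EE B$ satisfies $h\mu\ge(1+3\eps/4)r$, and therefore $r\le(1-\eps/3)h\mu$. By Chernoff's bound,
\[
\PP(hB<r)\le\exp(-\eps^2\mu/18)\le\exp\big(-\eps^2r/(18h)\big).\qedhere
\]
\end{proof}

\subsection{Erasing entries}
Call an edge $ij\in E$ a \emph{collision} of $\Sigma$ if $(i,l),(j,l)\in\Sigma$ for some $l$. If $X$ is supported in $\Sigma$, then $XX^T$ vanishes on every edge that is not a collision. For the random set $\Sigma$ above, a non-loop edge is a collision with probability at most $kp^2$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
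Let $h=\lfloor\eps^2r/(18\log r)\rfloor$. If $h<20/\eps$, then $|E|\le nr=O(\eps^{-3}n\log r)$, and we take $F=E$. Otherwise choose $\Sigma$ as in Proposition \ref{prop:sparse}, so that $\EE\,\sigma(G,\Sigma)\le|E|/r\le n$. The expected number of collisions is at most
\[
n+|E|kp^2\le n+2n(r/h)^2\log^2(20/\eps)=O(\eps^{-5}n\log^2r).
\]
Fix a set $\Sigma$ for which the number of collisions plus $\sigma(G,\Sigma)$ is at most its expectation. Let $X$ be generic with support $\Sigma$. There is a set of $\sigma(G,\Sigma)$ edges on which no nonzero element of $\cS(G,X)$ vanishes identically. Let $F$ consist of these edges and the collisions. Then $\cS(G-F,X)=0$, and $XX^T$ vanishes on $E\setminus F$. Lemma \ref{lem:zero} with $t=0$ finishes the proof.
\end{proof}

\begin{exm}\label{ex:sharp}
Let $G$ be the disjoint union of two looped $m$-cliques, so that $n=2m$ and $\gcr(G)=\Delta(G)=m$. Suppose that $F$ touches $f$ vertices. Put the identity matrix on the first clique and its negative on the second. In every completion, the principal submatrix on the untouched vertices is invertible \cite[Proposition 2.5]{BBL}. So $\mcr(G-F)\le(1+\eps)m$ forces $f\ge(1-\eps)m$, and hence $|F|\ge(1-\eps)n/4$.
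\end{exm}

\section{A bounded number of erasures in each row}

Next we prove a version of Theorem \ref{thm:all} that controls every row and has the order of magnitude required by Example \ref{ex:sharp}.

\begin{thm}\label{thm:rows}
For every $\eps>0$ there is a $D$ such that every semisimple graph $G$ has a set of edges $F$, with at most $D$ at each vertex, for which
\[
\mcr(G-F)\le\gcr(G)+\eps\Delta(G).
\]
\end{thm}

With a bounded expected number of entries per row, Proposition \ref{prop:sparse} leaves some stresses. We will remove them with a few extra generic columns. For this to work, the remaining stresses must not concentrate on any part of the graph.

Throughout this section $0<\eps\le1$ is fixed, $\Delta=\Delta(G)$ is large in terms of $\eps$, and
\[
w=\lceil\eps\Delta\rceil,\qquad\ell=\lceil8\log\Delta\rceil.
\]
Implied constants may depend on $\eps$, but not on $G$ or $n$. Stresses of an induced subgraph $G[S]$ are viewed as stresses of $G$ that vanish outside $S\times S$.

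\subsection{Cores}
A \emph{core} is a nonempty set $S\subseteq[n]$ such that $G[S]$ is connected and $|N(j)\cap S|>w$ for all $j\in S$.

\begin{lem}\label{lem:core}
Let $X\in\rr^{n\times k}$, and suppose that $\dim\cS(G[S],X)<w^2|S|/\Delta$ for every core $S$. Then $\cS(G,[X\ W])=0$ for generic $W\in\rr^{n\times2w}$.
\end{lem}

\begin{proof}
Suppose not, and choose a minimal set $S$ with $\cS(G[S],[X\ W])\ne0$. The restriction of a stress to a connected component is a stress, so $G[S]$ is connected. Let $W_t$ consist of the first $t$ columns of $W$, and put $\cS_t=\cS(G[S],[X\ W_t])$.

For $j\in S$, let $V_j=\cS_we_j$ be the space of $j$th columns of matrices in $\cS_w$. Its vectors are supported in $N(j)\cap S$. By minimality of $S$, some matrix in $\cS_{2w}$ has a nonzero $j$th column. That column lies in $V_j$ and is orthogonal to the last $w$ columns of $W$, which are generic with respect to $V_j$. Hence $\dim V_j>w$. In particular, $S$ is a core.

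Let $V=\sum_{j\in S}V_j$. Choose a set $B$ of $\dim V$ coordinates such that projection to $\rr^B$ is injective on $V$. It is injective on each $V_j$, so $|B\cap N(j)|>w$ for all $j\in S$. Summing over $j$ gives $w|S|\le\Delta|B|$, and so $\dim V\ge w|S|/\Delta$.

Now let $0\le t<w$, and let $x$ be column $t+1$ of $W$. By the last assertion of Lemma \ref{lem:perturb}, all columns of matrices in $\cS_{t+1}$ lie in $\cS_tx$. Since $\cS_w\subseteq\cS_{t+1}$, we get $V\subseteq\cS_tx$. Thus
\[
\dim\cS_t-\dim\cS_{t+1}=\dim\cS_tx\ge w|S|/\Delta.
\]
Summing over $t$ yields $\dim\cS_0\ge w^2|S|/\Delta$, a contradiction.
\end{proof}

There are too many cores to treat one at a time. We enclose them in a smaller family of sets, in the manner of Sapozhenko \cite{Sap}. For $T\subseteq[n]$, let
\[
T^+=T\cup\{v:|N(v)\cap T|\ge\ell\}.
\]
Then $|T^+|\le(1+\Delta/\ell)|T|\le2\Delta|T|/\ell$. Call a nonempty set $T$ \emph{linked} if it becomes connected when vertices at distance at most $3$ in $G$ are joined.

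\begin{lem}\label{lem:containers}
For each core $S$ there is a linked set $T$ with $S\subseteq T^+$ and $|T|\le3\ell|S|/w$. For each vertex $v$ and each $m\ge1$, there are at most $\Delta^{5m}$ linked sets $T$ of size $m$ with $v\in T^+$.
\end{lem}

\begin{proof}
Select each vertex of $S$ independently with probability $2\ell/w$. By Chernoff's bound, a given vertex of $S$ has fewer than $\ell$ selected neighbors with probability at most $e^{-\ell/4}\le\Delta^{-2}$. Let $T$ consist of the selected vertices together with these exceptional ones. Then $S\subseteq T^+$ and $\EE|T|\le3\ell|S|/w$. Every vertex of the connected graph $G[S]$ lies in $T$ or is adjacent to $T$, so $T$ is linked.

If $v\in T^+$, then $T$ meets $N(v)\cup\{v\}$. In a graph of maximum degree $d$, a given vertex lies in at most $(ed)^m$ connected sets of size $m$. So the number of choices for $T$ is at most $(\Delta+1)(3e\Delta^3)^m\le\Delta^{5m}$.
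\end{proof}

We also need to know the effect of changing one row.

\begin{lem}\label{lem:lipschitz}
If $X$ and $X'$ differ in one row, then $|\dim\cS(H,X)-\dim\cS(H,X')|\le\Delta$ for every subgraph $H$ of $G$.
\end{lem}

\begin{proof}
Suppose they differ in row $j$. The stresses that vanish on all edges at $j$ are the same for $X$ and $X'$. They have codimension at most $\Delta$ in both spaces.
\end{proof}

\subsection{Choosing the support}
We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} in the following form. Suppose the rows of a random set $\Sigma$ are independent. Consider a finite family of events, where an event $A$ is determined by the rows in a nonempty set $U(A)\subseteq[n]$. Then with positive probability none of the events occurs, provided that
\begin{equation}\label{eq:lll}
\sum_{A\,:\,v\in U(A)}\PP(A)\exp\big(2|U(A)|/\Delta^2\big)\le\Delta^{-2}\qquad\text{for every vertex }v.
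\end{equation}
Indeed, let $x_A$ be the summand, which is at most $1/2$. The product of $1-x_{A'}$ over the events $A'$ sharing a row with $A$ is at least $\exp(-2|U(A)|/\Delta^2)$. So $x_A$ times this product is at least $\PP(A)$, as the local lemma requires.

\begin{proof}[Proof of Theorem \ref{thm:rows}]
We prove the bound with $8\eps$ in place of $\eps$. If $\Delta$ is bounded in terms of $\eps$, we can take $F=E$. So assume that $\Delta$ is large. Fix $0<\delta\le\eps$, depending only on $\eps$, with $\exp(-\eps^3/(18\delta))\le\eps^3/24$. Put
\[
r=\gcr(G)+w,\qquad h=\lfloor\delta\Delta\rfloor,
\]
and let $k$, $p$ and the random set $\Sigma$ be as in Proposition \ref{prop:sparse}. Then $\eps\Delta\le r\le2\Delta$, $k\le4\Delta$ and $p\Delta=O(1)$. We define two families of events.

For a linked set $T$ of size $m$, let $A_T$ be the event
\[
\sigma(G[T^+],\Sigma)\ge\frac{\eps^3\Delta^2m}{6\ell}.
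\]
It is determined by the at most $2\Delta m/\ell$ rows in $T^+$. Proposition \ref{prop:sparse}, applied to $G[T^+]$, gives
\[
\EE\,\sigma(G[T^+],\Sigma)\le\Delta|T^+|\cdot\frac{\eps^3}{24}\le\frac{\eps^3\Delta^2m}{12\ell}.
\]
By Lemma \ref{lem:lipschitz}, changing one row of $\Sigma$ changes this random variable by at most $\Delta$. McDiarmid's bounded differences inequality \cite{McD} therefore gives
\[
\PP(A_T)\le\exp\Big(-\frac{\eps^6\Delta m}{144\ell}\Big)\le\Delta^{-10m}.
\]
By Lemma \ref{lem:containers}, these events contribute at most $\sum_{m\ge1}\Delta^{-5m}e^m=O(\Delta^{-5})$ to \eqref{eq:lll}.

For a non-isolated vertex $v$ and $l\in[k]$, let $Y_l$ count the pairs $(j,i)$ with
\[
j\in N(v),\qquad i\in N(j),\qquad (j,l),(i,l)\in\Sigma.
\]
The variables $Y_1,\dots,Y_k$ are independent and identically distributed, and each fixed moment of $Y_l$ is $O(1)$. To see this, expand $\EE Y_l^q$ as a sum over sequences $(j_1,i_1,\dots,j_q,i_q)$. There are $O_q(\Delta^m)$ sequences with $m$ distinct vertices, and each contributes $p^m$. It follows that the twentieth central moment of $\sum_lY_l$ is $O(\Delta^{10})$. By Markov's inequality there is a constant $D_0=D_0(\eps)$ for which the event
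\[
B_v:\qquad\sum_lY_l>D_0\Delta
\]
has probability $O(\Delta^{-10})$. Each $B_v$ is determined by $O(\Delta^2)$ rows, and each row is used by $O(\Delta^2)$ of these events. They contribute $O(\Delta^{-8})$ to \eqref{eq:lll}.

The left side of \eqref{eq:lll} is thus $O(\Delta^{-5})$, and we may fix a set $\Sigma$ for which no $A_T$ and no $B_v$ occurs. Let $X^0$ be generic with support $\Sigma$. Given a core $S$, choose $T$ as in Lemma \ref{lem:containers}. Then
\begin{equation}\label{eq:corebound}
\dim\cS(G[S],X^0)\le\sigma(G[T^+],\Sigma)<\frac{\eps^3\Delta^2}{6\ell}\cdot\frac{3\ell|S|}{w}\le\tfrac12\eps^2\Delta|S|.
\end{equation}

Let $D\ge2D_0/\eps^3$ be an integer, and call a vertex \emph{heavy} if it lies in more than $D$ collisions. Since $B_v$ fails, each $N(v)$ contains at most $D_0\Delta/D$ heavy vertices. Each vertex of a core $S$ lies in $N(v)$ for more than $w$ vertices $v\in S$. So the number of heavy vertices in $S$ is at most
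\[
\frac{D_0\Delta|S|}{Dw}\le\tfrac12\eps^2|S|.
\]
Obtain $X$ from $X^0$ by setting the rows of all heavy vertices to zero. By \eqref{eq:corebound} and Lemma \ref{lem:lipschitz}, every core satisfies
\[
\dim\cS(G[S],X)<\eps^2\Delta|S|\le w^2|S|/\Delta.
\]
Lemma \ref{lem:core} now gives $\cS(G,[X\ W])=0$ for generic $W\in\rr^{n\times2w}$.

Let $F$ be the set of collisions with no heavy endpoint. It has at most $D$ edges at each vertex, and $XX^T$ vanishes on $E\setminus F$. Applying Lemma \ref{lem:zero} to $G-F$, we conclude that
\[
\mcr(G-F)\le k+4w\le\gcr(G)+5w+2\eps\Delta\le\gcr(G)+8\eps\Delta.\qedhere
\]
\end{proof}

\section{Patterns without large fully specified submatrices}

We now restore the erased entries and prove our main theorem.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a $C$ such that every semisimple graph $G$ satisfies
\[
\mcr(G)\le \gcr(G)+\eps\Delta(G)+(s(G)+1)^C.
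\]
\end{thm}

Throughout this section $\Delta=\Delta(G)$ and $s=s(G)+1$. Thus any $s$ vertices have at most $s-1$ common neighbors.

\subsection{Restoring erased entries}
A correction on $F$ must leave the other specified entries unchanged. We first determine which entries can be corrected simultaneously.

\begin{defn}
An \emph{arc} of $G$ is an ordered pair $(a,b)$ with $ab\in E$. Its \emph{tail} is $a$ and its \emph{head} is $b$. Arcs $(a,b)$ and $(a',b')$ \emph{interfere} if $ab'\in E$ or $a'b\in E$. For $F\subseteq E$, choose one arc for each edge of $F$, and let $\Gamma_F$ be the simple graph on these arcs in which distinct arcs are adjacent when they interfere.
\end{defn}

Each arc interferes with at most $2\Delta^2$ arcs, itself included. The next lemma is a form of the usual coloring bound for minimum rank \cite{Hae}.

\begin{lem}\label{lem:restore}
For every $F\subseteq E$ we have $\mcr(G)\le\mcr(G-F)+2\chi(\Gamma_F)$.
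\end{lem}

\begin{proof}
Given a $G$-partial matrix, complete its restriction to $G-F$ and subtract the result. This leaves a $G$-partial matrix $M$ that vanishes outside $F$. For a color class $Q$ of a proper coloring of $\Gamma_F$, put
\[
x=\sum_{(a,b)\in Q}c_{ab}e_a,\qquad y=\sum_{(a,b)\in Q}e_b,
\]
where $c_{ab}=M_{ab}$ for $a\ne b$ and $c_{aa}=M_{aa}/2$. Distinct arcs of $Q$ do not interfere. Hence, among the positions that are arcs of $G$, the matrix $xy^T$ equals $c_{ab}$ at $(a,b)\in Q$ and is zero at all others. So $xy^T+yx^T$ agrees with $M$ on the edges underlying $Q$, and vanishes on the rest of $E$. The sum of these matrices over all color classes is a completion of $M$.
\end{proof}

To color $\Gamma_F$ we use a theorem of Bonamy, Kelly, Nelson and Postle.

\begin{thm}[\cite{BKNP}]\label{thm:bknp}
For sufficiently large $d$, a simple graph with maximum degree at most $d$ and no clique of size $\omega\ge3$ has chromatic number at most $72d\sqrt{\log\omega/\log d}$.
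\end{thm}

\subsection{Pairwise interfering arcs}
It remains to choose $F$ so that $\Gamma_F$ has no large clique. This is where the size of fully specified submatrices enters.

\begin{lem}\label{lem:fans}
Let $\cA$ be a set of at least $16s\Delta$ arcs, all of which interfere with one fixed arc. Then some arc of $\cA$ fails to interfere with at least $|\cA|/(32s^2)$ arcs of $\cA$.
\end{lem}

\begin{proof}
Let $(a,b)$ be the fixed arc. Each arc of $\cA$ has its tail in $N(b)$ or its head in $N(a)$. Reversing all arcs preserves interference, so we may assume that at least half have their tail in $N(b)$. Group these into disjoint \emph{fans}, each consisting of $s$ arcs with a common tail, leaving fewer than $s\Delta$ arcs unused. The number $m$ of fans satisfies
\[
m\ge\frac{|\cA|}{4s}\ge4\Delta.
\]
Say that one fan \emph{covers} another if the tail of the first is adjacent to all $s$ heads of the second. These heads have at most $s-1$ common neighbors, and each vertex is the tail of at most $\Delta/s$ fans. So each fan is covered by fewer than $\Delta$ fans. There are therefore at least $m^2-2m\Delta\ge m^2/2$ ordered pairs of fans in which neither covers the other.

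In such a pair, each fan has an arc whose head is not adjacent to the tail of the other fan. These two arcs do not interfere. Hence $\cA$ contains at least $m^2/2\ge|\cA|^2/(32s^2)$ ordered pairs of arcs that do not interfere, and the claim follows by averaging.
\end{proof}

We feed this into the counting method of Kleitman and Winston \cite{KW}.

\begin{lem}\label{lem:kw}
Let $q=\lceil32s^2\log(2\Delta^2)\rceil$ and $t\ge1$. A given arc $\alpha$ belongs to at most
\[
(2\Delta^2+1)^q\,(16es\Delta/t)^t
\]
sets of $t$ pairwise interfering arcs.
\end{lem}

\begin{proof}
Let $Q$ be such a set. Start with the set $\cA\supseteq Q$ of all arcs interfering with $\alpha$. While $|\cA|\ge16s\Delta$, pick an arc $\beta$ as in Lemma \ref{lem:fans}, by a rule depending only on $\cA$. If $\beta\notin Q$, delete $\beta$ from $\cA$. If $\beta\in Q$, record $\beta$ and delete all arcs that do not interfere with it. Throughout the process $Q\subseteq\cA$.

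Each recorded arc multiplies $|\cA|$ by at most $1-1/(32s^2)$, so at most $q$ arcs are recorded. The set of recorded arcs determines the whole process. So there are at most $(2\Delta^2+1)^q$ possibilities for the final set $\cA$. Each has fewer than $16s\Delta$ elements, and hence at most $(16es\Delta/t)^t$ subsets of size $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $0<\eps\le1$ and $E\ne\emptyset$, so $s\ge2$. It is enough to prove the bound with $9\eps$ in place of $\eps$. We will find $c>0$ and $\Delta_0$, depending only on $\eps$, such that
\begin{equation}\label{eq:goal}
\mcr(G)\le\gcr(G)+9\eps\Delta\qquad\text{whenever }\Delta\ge\Delta_0\text{ and }s\le\Delta^c.
\end{equation}
This suffices. Choose $C\ge1/c$ with $2^C\ge\Delta_0$. If $\Delta>s^C$, then \eqref{eq:goal} applies. If $\Delta\le s^C$, then $\mcr(G)\le\gcr(G)+s^C$ by \eqref{eq:basic}.

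Let $t=\lceil s^2\log^3\Delta\rceil$. We repeat the proof of Theorem \ref{thm:rows} with a third family of events. For an arc $\alpha$, let $C_\alpha$ be the event that $\alpha$ belongs to a set of $t$ pairwise interfering arcs whose underlying edges are vertex-disjoint non-loop collisions. Vertex-disjoint edges are collisions independently of one another. So Lemma \ref{lem:kw} gives
\[
\PP(C_\alpha)\le(2\Delta^2+1)^q\Big(\frac{16es\Delta kp^2}{t}\Big)^t.
\]
Since $\Delta kp^2=O(1)$, the fraction is at most $1/e$ for large $\Delta$. Thus
\[
\PP(C_\alpha)\le\exp\big(O(s^2\log^2\Delta)-s^2\log^3\Delta\big)\le\Delta^{-10},
\]
where the required size of $\Delta$ does not depend on $s$. The event $C_\alpha$ is determined by the rows of the at most $4\Delta^2$ endpoints of arcs interfering with $\alpha$. Each row is used by at most $4\Delta^3$ of these events. They add $O(\Delta^{-7})$ to the left side of \eqref{eq:lll}, so that condition still holds.

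We obtain a set $F$ of collisions, with at most $D=D(\eps)$ at each vertex, such that
\[
\mcr(G-F)\le\gcr(G)+8\eps\Delta
\]
and no event $C_\alpha$ occurs. The graph $\Gamma_F$ has maximum degree at most $2D\Delta$. Consider a clique in $\Gamma_F$. Its loops index a fully specified principal submatrix, so there are fewer than $s$ of them. It has fewer than $2Dt$ other arcs, since otherwise a greedy choice would find $t$ vertex-disjoint ones. So $\Gamma_F$ has no clique of size $s+2Dt$.

Put $c=\frac13\big(\eps/(288D)\big)^2$. If $s\le\Delta^c$ and $\Delta$ is large in terms of $\eps$, then $s+2Dt\le\Delta^{3c}$. Theorem \ref{thm:bknp} then gives
\[
2\chi(\Gamma_F)\le288D\Delta\sqrt{3c}=\eps\Delta.
\]
Now \eqref{eq:goal} follows from Lemma \ref{lem:restore}.
\end{proof}

\subsection{Regular and random patterns}

\begin{cor}\label{cor:families}
The maximum completion rank and all typical ranks of $G$ are $(1+o(1))\gcr(G)$ in each of the following cases.
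\begin{enumerate}
\item The maximum degree $\Delta$ tends to infinity, it is at most a constant times the average degree, and $s(G)=\Delta^{o(1)}$.
\item With high probability, when $G$ is the random graph $G(n,p)$ with any set of loops added and $np/\log n\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $\Delta=O(\gcr(G))$ by \eqref{eq:basic}, and $(s(G)+1)^C=o(\Delta)$ for every fixed $C$. So the claim follows from Theorem \ref{thm:main}.

In the second case, all degrees are $(1+o(1))np$ with high probability. Fix $\eta>0$. Suppose first that $p\le1-\eta^2$. If $s(G)\ge2t$, then $G$ contains a complete bipartite graph $K_{t,t}$, and this has probability at most $n^{2t}p^{t^2}$. When $p\le n^{-1/2}$, take $t=5$. Otherwise take $t=\lceil3\eta^{-2}\log n\rceil$. In both ranges the probability tends to zero and $t=(np)^{o(1)}$, so the first case applies.

Suppose instead that $p>1-\eta^2$. With high probability there are at most $(\eta^2/2+o(1))n^2$ unspecified entries. The symmetric matrices of rank at most $r$ have codimension $\binom{n-r+1}{2}$, so $\gcr(G)\ge(1-\eta-o(1))n$, while $\mcr(G)\le n$. Since $\eta$ is arbitrary, the claim follows.
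\end{proof}

\section{Open problems}

Theorem \ref{thm:main} needs fully specified square submatrices to be smaller than a small power of $\Delta$. In the example of two cliques they have size $\Delta$, which leaves a wide range undecided.

\begin{ques}
Does $s(G)=o(\Delta(G))$ imply that $\mcr(G)\le\gcr(G)+o(\Delta(G))$?
\end{ques}

For very irregular graphs the term $\eps\Delta(G)$ can exceed $\gcr(G)$, and then only Theorem \ref{thm:all} gives information.

\begin{ques}
Can the factor $\log^2r$ be removed from Theorem \ref{thm:all}? Can $\eps\Delta(G)$ be replaced by $\eps\gcr(G)$ in Theorem \ref{thm:main}?
\end{ques}

Finally, the obstruction in \cite{BBL} comes from the inertia of principal submatrices. In a bipartite pattern no principal submatrix is fully specified, although $s(G)$ may be large.

\begin{ques}
Are all typical ranks of a bipartite graph $G$ equal to $(1+o(1))\gcr(G)$ as $\gcr(G)\to\infty$?
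\end{ques}

\end{document}
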